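\documentclass[prl,onecolumn,amsmath,amssymb]{revtex4}

\newcommand{\beq}{\begin{equation}}
\newcommand{\eeq}{\end{equation}}
\newcommand{\ii}{\mathrm{i}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\HH}{\mathbb{H}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cU}{\mathcal{U}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\im}{\operatorname{Im}}

\begin{document}

\title{Global Synchronization Threshold in the Kuramoto Model with Colored Noise and Phase Lag}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that globally coupled phase oscillators subject to Ornstein-Uhlenbeck noise return to incoherence from arbitrary initial phases at all couplings up to and including the linear stability threshold. This holds for every correlation time and every attractive phase lag, and it extends to Gaussian colored noise with any completely monotone covariance. Above the threshold partial synchronization sets in continuously, with critical exponent $1/2$.
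\end{abstract}

\maketitle

A large population of weakly coupled oscillators can pass from disorder to a collective rhythm when the interaction becomes strong enough. The standard description of this transition is the Kuramoto model \cite{Kuramoto84,SakKura86},
\beq \label{Eq:KM}
\dot\vartheta_j=\eta_j(t)+\frac KN\sum_{k=1}^N\sin(\vartheta_k-\vartheta_j-\alpha),
\eeq
with coupling strength $K>0$, phase lag $|\alpha|<\pi/2$ and independent random forces $\eta_j$. The transition point is usually computed by linearizing around the incoherent state. Such a calculation cannot exclude synchronized or more complicated states at smaller coupling, and these do occur. With a phase lag, even unimodal distributions of quenched frequencies can produce coexisting states \cite{OmWo12}. With random telegraph noise, simulations show hysteresis already at $\alpha=0$ \cite{Toenjes10}.

For forces of Ornstein-Uhlenbeck (OU) type, the linear threshold was found by Rougemont and Naef at $\alpha=0$ \cite{RouNaef06} and by T\"onjes for general $\alpha$ \cite{Toenjes10}. The nonlinear regime has been studied numerically \cite{Bag07} and within the unified colored noise approximation, which predicts a continuous transition at $\alpha=0$ but is accurate only for short correlation times \cite{MaPa19}. Related models have been treated by expansions in the correlation time \cite{GoPaVa20} or in the mean field amplitude \cite{KoSm26}. Global results are available at the two extreme time scales, without phase lag. For white noise the dynamics of identical oscillators is a gradient flow with a known attractor \cite{GiPaPe12}. For quenched frequencies with characteristic function $\hat g$, Dietert proved global stability of incoherence when $K<2/\int_0^\infty|\hat g|$, which is sharp for Gaussian and Lorentzian distributions \cite{Dietert16}. At finite correlation time the gradient structure is lost, and at $\alpha\neq0$ a bound by absolute values falls short of the linear threshold.

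Here we show that the entire critical line of Ref.~\cite{Toenjes10} for OU noise is the exact threshold of the nonlinear dynamics. The proof rests on a sharp inequality for the response of a noisy oscillator to a field of arbitrary strength and time dependence. It also covers non-Markovian noise with power law correlations.

\section*{Noise, Mean Field and Critical Condition}

We take $\eta$ to be the sum of three independent parts: white noise of strength $D_0\ge0$, a quenched centered Lorentzian frequency of half width $\Delta\ge0$, and a stationary centered Gaussian force with completely monotone covariance
\beq \label{Eq:Cov}
\int_{[0,\infty)}e^{-\gamma|t|}\mu(d\gamma),\qquad
\int\frac{\mu(d\gamma)}{1+\gamma}<\infty,\qquad \mu\big((0,\infty)\big)>0 .
\eeq
Here $\mu$ is a positive measure. A single atom gives the OU process, and an additional atom at $\gamma=0$ describes quenched Gaussian frequencies. We abbreviate
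\[
\mu[\xi]=\int\xi(\gamma)\,\mu(d\gamma),\qquad p_t(\gamma)=\frac{1-e^{-\gamma t}}{\gamma},\qquad d_n=D_0n^2+\Delta n,
\]
with $p_t(0)=t$. The integrated noise $\phi(t)=\int_0^t\eta$ has continuous paths and is realized as
\beq \label{Eq:Phi}
\phi(t)=\omega t+\sqrt{2D_0}\,\beta(t)+\iint\big(p_{(t-s)_+}-p_{(-s)_+}\big)\,W(ds,d\gamma),
\eeq
where $\omega$ is the total quenched frequency, $\beta$ is a Wiener process and $W$ is Gaussian white noise with intensity $2\gamma\,ds\,\mu(d\gamma)$. Equations containing $\eta$ are understood pathwise, after subtracting $\phi$ from the phase.

The only condition on the initial phases is that they do not anticipate the noise. We call them \emph{admissible} if, jointly with all $\omega_j$, $\beta_j$ and $W_j|_{s\le0}$, they are independent of the family $W_j|_{s>0}$. This includes deterministic initial phases. For OU noise it allows every joint distribution of $\vartheta(0)$ and $\eta(0)$ in which $\eta(0)$ has its stationary law.

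In the limit $N\to\infty$ a representative oscillator obeys the well-posed equation \cite{Coghi20}
\beq \label{Eq:MF}
\dot\vartheta=\eta+2\im\big(he^{-\ii\vartheta}\big),\qquad h=\frac K2e^{-\ii\alpha}Z,\qquad Z=\E\,e^{\ii\vartheta}.
\eeq
The order parameter is $R=|Z|$. For Eq.~(\ref{Eq:KM}) we write $Z_N=N^{-1}\sum_je^{\ii\vartheta_j}$ and $R_N=|Z_N|$. The phase correlation of a free oscillator at $t\ge0$ and its Laplace transform are
\beq \label{Eq:Chi}
C(t)=\E\,e^{\ii\phi(t)}=e^{-\Psi(t)},\qquad \Psi(t)=d_1t+\int_0^t\mu[p_s]\,ds,\qquad \chi(\lambda)=\int_0^\infty e^{-\lambda t}C(t)\,dt .
\eeq
Since $\Psi'$ is positive and increasing, $C$ decays at least exponentially. The linear response of the incoherent state is $Z(t)=\int_{-\infty}^tC(t-s)h(s)\,ds$, so that its growth rates solve
\beq \label{Eq:Disp}
\chi(\lambda)=\frac2Ke^{\ii\alpha}.
\eeq
We will see that there is exactly one coupling $K_c$ at which this equation has an imaginary root $\ii\Omega_c$, and that it has a root with $\re\lambda>0$ if and only if $K>K_c$. Our results are the following, with a constant $A$ that depends only on the noise and on $\alpha$.

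\medskip\noindent
(A) \emph{For $K\le K_c$ and every admissible initial condition, $\E\,e^{\ii l\vartheta(t)}\to0$ as $t\to\infty$ for all integers $l\ge1$. For $K<K_c$ one also has $\int_0^\infty R^2dt\le A/[K(K_c-K)]$.}

\smallskip\noindent
(B) \emph{For every $K$ and every admissible initial condition,}
\[
\limsup_{T\to\infty}\frac1T\int_0^TR^2\,dt\le A\,(K-K_c)_+ .
\]

\noindent
(C) \emph{The same bound holds for Eq.~(\ref{Eq:KM}) when the long time limit is taken first:}
\[
\limsup_{N\to\infty}\,\limsup_{T\to\infty}\frac1T\int_0^T\E R_N^2\,dt\le A\,(K-K_c)_+ .
\]

\noindent
(D) \emph{For every $K>K_c$ there is an admissible solution with $Z(t)=Z(0)e^{\ii\Omega t}\neq0$ and real $\Omega$. For $K$ close to $K_c$ it satisfies $A^{-1}(K-K_c)\le R^2\le A(K-K_c)$.}

\section*{Positivity of a Complex Average}

At $\alpha\ne0$ the critical mode rotates, and the weights in the response integrals oscillate. We first show that the relevant weight can be replaced by a positive one at imaginary times. Representing a complex weight by a probability on a complexified space is the idea behind the complex Langevin method \cite{Parisi83}. In our case it can be justified directly.

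Let $\HH$ be the closed right half plane. The functions $\Psi$ and $\Psi'$ extend continuously to $\HH$ and analytically to its interior, where $\re\Psi'>0$ because $\re p_\tau>0$. Fix any imaginary $\lambda=\ii\Omega$ and put
\beq \label{Eq:Avg}
\Phi(\tau)=\lambda\tau+\Psi(\tau),\qquad m=-\chi'(\lambda)=\int_0^\infty\tau e^{-\Phi}d\tau,\qquad \langle f\rangle=\frac1m\int_0^\infty\tau e^{-\Phi}f\,d\tau .
\eeq
We claim that $m\ne0$ and that there is a probability density $P$ on the real line such that
\beq \label{Eq:Pos}
\re\langle f\rangle=\int_{-\infty}^\infty\re f(\ii\nu)\,P(\nu)\,d\nu
\eeq
for every $f$ that is bounded and continuous on $\HH$ and analytic in its interior.

Consider first a regular problem in which $\Phi(0)=0$ and both $\Phi'$ and $f$ are analytic, with positive real part, in a neighborhood of $\HH\cup\{\infty\}$ on the Riemann sphere. We show that $\int_0^\infty\tau e^{-\Phi}f\,d\tau\neq0$, by an extremal point argument of the kind used for differential subordinations \cite{MiMo78}. The function
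\[
\ell(\tau)=\frac{e^{\Phi(\tau)}}{\tau}\int_0^\tau s\,e^{-\Phi(s)}f(s)\,ds
\]
is analytic on $\HH$ and satisfies
\beq \label{Eq:Ell}
\ell'=(\Phi'-1/\tau)\,\ell+f,\qquad \ell(0)=0,\qquad \ell'(0)=f(0)/2 .
\eeq
Suppose the integral vanishes. Then Cauchy's theorem gives
\[
\ell(\tau)=-\int_0^\infty(1+s/\tau)\,f(\tau+s)\,e^{\Phi(\tau)-\Phi(\tau+s)}ds .
\]
As $\re\Phi'$ has a positive lower bound, dominated convergence shows that $\ell(\tau)\to-f(\infty)/\Phi'(\infty)$ for $\tau\to\infty$ in $\HH$. This limit does not lie in $[0,\infty)$. Hence $\ell$ takes a largest real value $\ell_*\ge0$, at a finite point $\tau_*\in\HH$. By the open mapping theorem $\tau_*$ is imaginary, and Eq.~(\ref{Eq:Ell}) then gives $\re\ell'(\tau_*)>0$. The local inverse of $\ell$ therefore maps $\ell_*+\epsilon$ into $\HH$ for small $\epsilon>0$, contradicting maximality.

It follows in the regular problem that $m\ne0$, and that $\langle f\rangle$ lies in the convex hull of $f(\HH\cup\{\infty\})$ for any $f$ analytic near $\HH\cup\{\infty\}$. Otherwise a constant multiple of $f-\langle f\rangle$ would have positive real part and zero integral.

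For the actual $\Phi$ and any bounded analytic $f$, compose $\Phi'$ and $f$ with $\tau\mapsto(\tau+\epsilon)/(1+\epsilon\tau)$, $0<\epsilon<1$. This maps $\HH\cup\{\infty\}$ onto a compact disk in the open half plane, so the previous paragraph applies. The modified $\re\Phi'$ is at least $\Psi'(1)$ for real $\tau\ge1$, and we may let $\epsilon\to0$ by dominated convergence. Thus $\int_0^\infty\tau e^{-\Phi}f\,d\tau$ equals $m$ times a point in the closed convex hull of the range of $f$. If $m$ were zero, the choice $f=e^{-k\tau}$, $k\ge0$, would make the Laplace transform of $\tau e^{-\Phi}$ vanish identically. So $m\neq0$. The choice $f=1/(\tau+\epsilon-\ii\nu)$ with $\epsilon\to0$ shows that
\[
P(\nu):=\frac1\pi\re\Big\langle\frac1{\tau-\ii\nu}\Big\rangle\ge0 .
\]
Equation (\ref{Eq:Pos}) now follows by averaging the Schwarz formula
\[
f(\tau)=\ii\im f(1)+\frac1\pi\int\Big(\frac1{\tau-\ii\nu}-\frac{\ii\nu}{1+\nu^2}\Big)\re f(\ii\nu)\,d\nu .
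\]
The integrals can be exchanged because the kernel is bounded by $\max(\tau,1/\tau)/(1+\nu^2)$ for $\tau>0$. Taking $f=1$ gives $\int P\,d\nu=1$.

This also settles the linear problem. Integration by parts gives $\chi/m=\langle\Phi'\rangle=\lambda+d_1+\mu[\langle p_\tau\rangle]$. For $\gamma>0$ Eq.~(\ref{Eq:Pos}) yields $\re\langle p_\tau\rangle=\gamma^{-1}\int(1-\cos\gamma\nu)P\,d\nu>0$, and the limit $\gamma\to0$ is nonnegative. Therefore
\beq \label{Eq:Rho}
\varrho:=\re\frac{\chi(\ii\Omega)}m>0,\qquad \frac{d}{d\Omega}\arg\chi(\ii\Omega)=-\re\frac m{\chi(\ii\Omega)}<0 .
\eeq
Moreover $\re\chi(\ii\Omega)\ge0$ because $C(|t|)$ is positive definite, and $\lambda\chi(\lambda)=1+\int_0^\infty e^{-\lambda t}C'dt\to1$ as $\lambda\to\infty$ in $\HH$. So $\arg\chi(\ii\Omega)$ decreases strictly from $\pi/2$ to $-\pi/2$. The Nyquist curve $\chi(\ii\mathbb R)\cup\{0\}$ is thus simple and closed, and it crosses the open ray of direction $\alpha$ exactly once, transversally. This defines
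\beq \label{Eq:Kc}
\arg\chi(\ii\Omega_c)=\alpha,\qquad K_c=2/|\chi(\ii\Omega_c)| .
\eeq
By the argument principle, Eq.~(\ref{Eq:Disp}) has exactly one root with $\re\lambda>0$ for $K>K_c$, and none otherwise.

\section*{Evolution of the Fourier Modes}

In a prescribed field $h(t)$ the variable $e^{\ii\vartheta}$ solves the Riccati equation
\beq \label{Eq:Ric}
\dot z=\ii\eta z+h-\bar hz^2 .
\eeq
Its flow consists of M\"obius maps of the closed unit disk \cite{MaMiSt09}, since $z=y_1/y_2$ with $\dot y_1=\ii\eta y_1+hy_2$ and $\dot y_2=\bar hy_1$. For a bounded deterministic field of compact support, let $z$ be the solution that vanishes before the field is switched on. By the mean value property it is the average of $e^{\ii\vartheta}$ over a uniform initial phase. We want to estimate
\beq \label{Eq:I}
I(h)=\E\int\bar hz\,dt .
\eeq

Assume for now that $h$ is continuously differentiable. As in Ref.~\cite{Dietert16}, we weight the modes so that their coupling is skew-Hermitian. The variables $u_l=z^l/\sqrt l$, $l\ge1$, obey
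\beq \label{Eq:Modes}
\dot u=(\ii\eta\Lambda+B)u+he_1,\qquad \Lambda e_l=le_l,\qquad B_{l+1,l}=-\overline{B_{l,l+1}}=\sqrt{l(l+1)}\,h,
\eeq
where the $e_l$ are the unit vectors and all other entries of $B$ vanish. We truncate this system at $l=L\ge2$ and denote its unitary propagator by $U(t,s)$. The omitted term has modulus $\sqrt L\,|h||z|^{L+1}$, and $|z|\le\tanh\int|h|\,dt<1$. The truncation error therefore tends to zero uniformly in the noise, and
\[
I_L(h):=\iint_{s<t}\bar h(t)\,\E U_{11}(t,s)\,h(s)\,ds\,dt\;\longrightarrow\;I(h)\qquad(L\to\infty).
\]

Next we add free evolution of duration $x\ge0$ before the interval $[s,t]$ and of duration $y\ge0$ after it:
\beq \label{Eq:F}
F_{xy}(t,s)=\frac{\E\big[e^{\ii(\phi(t+y)-\phi(t))}\,U(t,s)\,e^{\ii(\phi(s)-\phi(s-x))}\big]}{C(x+y)} .
\eeq
The Dyson series in $B$ writes $U(t,s)$ as an absolutely convergent sum over step functions $n(r)\in\{1,\dots,L\}$ on $[s,t]$. Each contributes one entry of $B$ per jump, times $\exp(\ii\int n\,d\phi)$. For any nonnegative step function of compact support, Eq.~(\ref{Eq:Cov}) gives
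\beq \label{Eq:Gauss}
\E\,e^{\ii\int n\,d\phi}=\exp\Big(-\int\big(d_n+n\mu[\xi_r]\big)dr\Big),\qquad \partial_r\xi_r(\gamma)=n-\gamma\xi_r(\gamma),
\eeq
with $\xi_r=0$ before the support of $n$. In Eq.~(\ref{Eq:F}) we have $n=1$ on the two added intervals. They contribute $\Psi(x)$ and $\Psi(y)+\mu[p_y\xi_t]$ to the integral. Since $\Psi(x+y)=\Psi(x)+\Psi(y)+\mu[p_xp_y]$, the matrix $F_{xy}$ is given by the Dyson series with the weights
\beq \label{Eq:Weight}
\exp\Big(-\int_s^t\big(d_n+n\mu[\xi_r]\big)dr-\mu\big[p_y(\xi_t-p_x)\big]\Big),\qquad \xi_s=p_x .
\eeq
These weights extend continuously to all $x,y\in\HH$, analytically in the interior. We now show that they are matrix elements of contractions for all such complex $x$ and $y$.

Put $c=(p_x+\bar p_y)/2$. For each measurable function $\xi$ with $(1+\gamma)\xi$ bounded, let $\cE(\xi)$ be the exponential vector of $\xi-2c$ in the symmetric Fock space over $L^2(\mu)$ \cite{Partha92}. We only need the scalar products
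\beq \label{Eq:Gram}
\big(\cE(\xi),\cE(\xi')\big)=\exp\mu\big[(\bar\xi-2\bar c)(\xi'-2c)\big].
\eeq
Let $\mathcal H$ be the closed span of these vectors. For constant $n\ge1$ set
\[
S_n(t)\,\cE(\xi)=\exp\Big(-d_nt-n\int_0^t\mu[\xi_r]\,dr\Big)\,\cE(\xi_t),\qquad \xi_t=e^{-\gamma t}\xi+np_t .
\]
The logarithmic time derivative of $\big(S_n\cE(\xi),S_n\cE(\xi')\big)$ is
\beq \label{Eq:LogDer}
-2d_n-2\mu\big[2n\re c-\gamma|c|^2\big]-2\mu\big[\gamma(\bar\xi_t-\bar c)(\xi'_t-c)\big].
\eeq
We have $\re c\ge0$ and $\gamma(2\re c-\gamma|c|^2)=1-\frac14|e^{-\gamma x}+e^{-\gamma\bar y}|^2\ge0$. The first two terms of Eq.~(\ref{Eq:LogDer}) are therefore at most $-2\delta$, where
\[
\delta(x,y)=\mu\big[2\re c-\gamma|c|^2\big]\ge0 .
\]
The last term is a negative semidefinite kernel in $(\xi,\xi')$. By the Schur product theorem it remains so after entrywise multiplication by a Gram matrix. Hence the norm of every finite linear combination of the vectors $S_n(t)\cE(\xi)$ decays at least at the rate $\delta$. This shows that $S_n$ is well defined and extends to a strongly continuous semigroup on $\mathcal H$, with
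\beq \label{Eq:Contr}
\|S_n(t)\|\le e^{-\delta t}\qquad\text{for all }n\ge1 .
\eeq
For imaginary $x$ and $y$ with $x+y=\ii\nu$ the rate is
\beq \label{Eq:Delta}
\delta=\int_{\gamma>0}\frac{\sin^2(\gamma\nu/2)}\gamma\,\mu(d\gamma),
\eeq
which is positive for almost every $\nu$.

Let $\psi=\cE(p_x)/\|\cE(p_x)\|$. By Eq.~(\ref{Eq:Gram}), the weight (\ref{Eq:Weight}) of a step function that takes the values $n_1,\dots,n_k$ for times $t_1,\dots,t_k$ equals $\big(\psi,S_{n_k}(t_k)\cdots S_{n_1}(t_1)\psi\big)$. Denote the generator of $S_n$ by $\cA_n$. On $\mathbb C^L\otimes\mathcal H$ let $\cA=\bigoplus_{n\le L}\cA_n$, and let $\cU(t,s)$ be the propagator of $\cA+B(t)$. Comparing Dyson series, we find
\beq \label{Eq:Dil}
F_{xy}(t,s)_{kl}=\big(e_k\otimes\psi,\;\cU(t,s)\,e_l\otimes\psi\big).
\eeq
A mild solution of $\dot v=\cA v+q$ with continuous $q$ satisfies $\frac{d}{dt}\|v\|^2\le-2\delta\|v\|^2+2\re(v,q)$ in integrated form. This follows from Eq.~(\ref{Eq:Contr}) for classical solutions, and in general by approximation \cite{Pazy83}. Since $B$ is skew-Hermitian, we get $\|\cU(t,s)\|\le e^{-\delta(t-s)}$ and $\|F_{xy}\|\le1$. All weights have modulus at most one, so the series for $F_{xy}$ converges uniformly in $x,y\in\HH$ and inherits their continuity and analyticity.

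\section*{Nonlinear Response}

We can now prove the central inequality. For every imaginary $\lambda$ and every $M>0$ there is a $b>0$ such that all measurable fields with compact support and $|h|\le M$ satisfy
\beq \label{Eq:Main}
\re\frac{\chi(\lambda)\int|h|^2dt-I(h)}{m}\;\ge\;b\int|h|^4dt .
\eeq
Geometrically, the nonlinear susceptibility $I(h)/\int|h|^2dt$ lies strictly on the inner side of every tangent to the Nyquist curve. By Gronwall's inequality $I$ is continuous under mollification of $h$, so we keep the assumption that $h$ is continuously differentiable.

Define
\beq \label{Eq:Q}
g=(\dot h-\lambda h)e_1-hBe_1=(\dot h-\lambda h)e_1-\sqrt2\,h^2e_2,\qquad
Q(x,y)=\iint_{s<t}g(t)^\dagger F_{xy}(t,s)\,g(s)\,ds\,dt .
\eeq
We evaluate the absolutely convergent integral
\[
X=\int_0^\infty\!\!\int_0^\infty e^{-\lambda(x+y)}C(x+y)\,Q(x,y)\,dx\,dy
\]
in two ways. The matrix $V(t,s)=e^{-\ii\phi(t)}U(t,s)e^{\ii\phi(s)}$ obeys $\partial_te_1^\dagger V=e_1^\dagger B(t)V$ and $\partial_sVe_1=-VB(s)e_1$. The noise drops out of these two relations because $(\Lambda-1)e_1=0$. With $\bar\lambda=-\lambda$ and $B^\dagger=-B$ they give
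\[
\partial_s\big[e^{-\lambda s}h(s)Ve_1\big]=e^{-\lambda s}Vg(s),\qquad
\partial_t\big[e^{\lambda t}\bar h(t)e_1^\dagger V\big]=e^{\lambda t}g(t)^\dagger V .
\]
Integrating first over $s$ and then over $t$, we obtain for every noise path
\[
\iint_{s'<s<t<t'}e^{\lambda(t-s)}g(t)^\dagger V(t,s)g(s)\,ds\,dt
=\int_{s'}^{t'}\bar g_1h\,dt+|h(s')|^2-e^{\lambda(t'-s')}\bar h(t')V_{11}(t',s')h(s') .
\]
Multiply by $e^{-\lambda(t'-s')+\ii\phi(t')-\ii\phi(s')}$, take the expectation and integrate over $s'<t'$. With $x=s-s'$ and $y=t'-t$ the left side becomes $X$, so that
\[
X=m\int\bar g_1h\,dt+\chi\int|h|^2dt-I_L(h).
\]
The integral $\int\bar g_1h\,dt=\int(\dot{\bar h}h+\lambda|h|^2)\,dt$ is purely imaginary. On the other hand, substituting $x=a\tau$ and $y=(1-a)\tau$ gives $X=m\langle f\rangle$ with $f(\tau)=\int_0^1Q(a\tau,(1-a)\tau)\,da$. This function is bounded and continuous on $\HH$ and analytic inside, so Eq.~(\ref{Eq:Pos}) yields
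\beq \label{Eq:Identity}
\re\frac{\chi\int|h|^2dt-I_L(h)}m=\int d\nu\,P(\nu)\int_0^1da\,\re Q\big(\ii a\nu,\ii(1-a)\nu\big).
\eeq

It remains to bound $\re Q$ from below. Let $v(t)=\int_{-\infty}^t\cU(t,s)\,g(s)\otimes\psi\,ds$. Equation (\ref{Eq:Dil}) and the energy inequality, with $q=Bv+g\otimes\psi$, give
\beq \label{Eq:Passive}
\re Q(x,y)=\re\int(g\otimes\psi,v)\,dt\ge\delta\int\|v\|^2dt\ge0 .
\eeq
This already proves Eq.~(\ref{Eq:Main}) with $b=0$.

To obtain $b>0$, fix $x,y$ with $\delta>0$. We write $\lesssim$ for inequalities whose constants may depend on $x$, $y$, $\lambda$, $M$ and the noise, but not on $h$ or $L$. The domain of $\cA_l^\dagger$ is dense, so for $l=1,2$ it contains a vector $\psi_l$ with $(\psi_l,\psi)=1$. Testing the equation for $v$ against this vector gives
\[
g_l=\frac d{dt}(\psi_l,v_l)-(\cA_l^\dagger\psi_l,v_l)-\big(\psi_l,(Bv)_l\big).
\]
The first two rows of $B$ have norm at most $3M$. In the Sobolev space $H^{-1}(\mathbb R)$ we thus have
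\beq \label{Eq:Sob}
\|\dot h-\lambda h\|_{H^{-1}}+\|h^2\|_{H^{-1}}\lesssim\|v\|_{L^2}.
\eeq
Now split $h=k+r$, where $k(t)=\int_{-\infty}^te^{(\lambda-1)(t-s)}h(s)\,ds$. Then $|k|\le M$, $|r|\le2M$ and
\[
(\partial_t+1-\lambda)\,r=\dot h-\lambda h,\qquad (\partial_t+1-2\lambda)\,k^2=h^2-r^2 .
\]
By Fourier transformation both operators have bounded inverses from $H^{-1}$ to $L^2$. Equation (\ref{Eq:Sob}) therefore gives first $\|r\|_{L^2}\lesssim\|v\|_{L^2}$ and then $\|k^2\|_{L^2}\lesssim\|v\|_{L^2}$. Since $h^2=k^2+r(h+k)$, Eq.~(\ref{Eq:Passive}) implies $\int|h|^4dt\lesssim\re Q(x,y)$.

Let $b(x,y)$ be the infimum of $\re Q(x,y)/\int|h|^4dt$ over all $L\geq 2$ and all nonzero $C^1$ fields with compact support and $|h|\le M$. It is nonnegative, and it is positive wherever $\delta>0$. As an infimum of continuous functions it is measurable. By Eq.~(\ref{Eq:Delta}),
\[
b=\int d\nu\,P(\nu)\int_0^1da\;b\big(\ii a\nu,\ii(1-a)\nu\big)>0 .
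\]
Letting $L\to\infty$ in Eq.~(\ref{Eq:Identity}) completes the proof of Eq.~(\ref{Eq:Main}).

\section*{Return to Incoherence}

The functional $I$ refers to uniform initial phases. We show that other initial phases change it by an amount that stays bounded in time. Let $|h|\le M$, let $z_w$ solve Eq.~(\ref{Eq:Ric}) with $z_w(0)=w$, $|w|\le1$, and put
\[
J=\int_0^T\bar h\,(z_w-z_0)\,dt .
\]
For the initial values $(y_1,y_2)=(w,1)$, the quantity $y_2(T)=\exp\int_0^T\bar hz_w\,dt$ is affine in $w$ and has no zero in the closed disk. Hence
\beq \label{Eq:J}
J=\log(1+\kappa w),\qquad|\kappa|<1,
\eeq
with the principal branch. In particular $\re J\le\log2$ and $|\im J|\le\pi/2$.

A lower bound on $\re J$ requires the noise. Choose a compact interval $Y\subset(0,\infty)$ with $\mu(Y)>0$, and let $\zeta$ be $W((0,1]\times Y)$ normalized to unit variance. For $t\ge0$ we can write $\eta=\eta^\perp+\zeta\rho(t)$, where $\rho$ is deterministic, continuous and positive for $t>0$. By admissibility $\zeta$ is independent of the pair $(\vartheta(0),\eta^\perp)$.

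Fix $w$ and $\eta^\perp$, and let $\zeta$ be complex. For $\im\zeta\ge0$ the closed disk remains invariant, so Eq.~(\ref{Eq:J}) still holds. Thus $\log2-\re J$ is a nonnegative harmonic function of $\zeta$ in the upper half plane, continuous up to the real axis. Its average with the Cauchy density $1/[\pi(1+\zeta^2)]$ is then at most its value at $\zeta=\ii$. At that point
\[
\frac d{dt}(1-|z|^2)\ge2\rho-2(\rho+M)(1-|z|^2),
\]
so that $|z_w(1)|\le1-\epsilon$ with $\epsilon>0$ depending only on $\rho$ and $M$. Applying Eq.~(\ref{Eq:J}) on the interval $[1,T]$ to the initial values $z_w(1)$ and $z_0(1)$ gives $\re J\ge-2M+\log(\epsilon/2)$. For $T\le1$ this bound is trivial. Finally, the standard normal density is at most twice the Cauchy density. The average over $\zeta$ therefore satisfies
\beq \label{Eq:JBound}
\E_\zeta|J|\le A_0,
\eeq
with $A_0$ independent of $T$, $h$, $w$ and $\eta^\perp$.

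Now let $K\le2K_c$, $M=K_c$ and $\lambda=\ii\Omega_c$, and take any admissible solution of Eq.~(\ref{Eq:MF}). Its field $h$ is deterministic, and $Z=(K_c/K)\chi(\ii\Omega_c)h$ by Eq.~(\ref{Eq:Kc}). With $w=e^{\ii\vartheta(0)}$ we have $\int_0^T\bar hZ\,dt=I(h1_{[0,T]})+\E J$. Equations (\ref{Eq:Main}) and (\ref{Eq:JBound}) then give, for all $T$,
\beq \label{Eq:Balance}
\Big(\frac{K_c}K-1\Big)\varrho\int_0^T|h|^2dt+b\int_0^T|h|^4dt\le\frac{A_0}{|m|},\qquad |h|=\frac{KR}2 .
\eeq

For $K\le K_c$ both terms are nonnegative. This proves the integral bound in (A), and also $\int_0^\infty R^4dt<\infty$. The mean field is uniformly continuous, since $|Z(t+s)-Z(t)|\le Ks+\sqrt{2-2C(s)}$, and so $R(t)\to0$. For the higher modes, consider the part of $\phi(t)-\phi(t-s)$ generated by $W$ after the time $t-s\ge0$. It is independent of $\vartheta(t-s)$ and of the remaining part, and it is Gaussian with variance $\Sigma(s)=\int_0^s\mu[2\gamma p_r^2]\,dr$. Hence
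\[
\big|\E\,e^{\ii l\vartheta(t)}\big|\le e^{-l^2\Sigma(s)/2}+lK\int_{t-s}^tR\,dt' .
\]
Since $\Sigma(s)\to\infty$, letting $t\to\infty$ and then $s\to\infty$ proves (A).

To prove (B), divide Eq.~(\ref{Eq:Balance}) by $T$. By the Cauchy-Schwarz inequality, the time average of $|h|^2$ has upper limit at most $(\varrho/b)(1-K_c/K)_+$. For $K>2K_c$ the claim follows from $R\le1$.

To prove (C), again for $K\le 2K_c$, consider a window $[s,s+T]$ of fixed length. The random field $h_N=\frac K2e^{-\ii\alpha}Z_N$ lies in the set $\mathcal B=\{|h|\le M\}$, which is compact and metrizable in the weak topology of $L^2$ on the window. Define $I_j(h)=\int\bar hz_0\,dt$ and $J_j(h)$ as above, with initial time $s$, the noise of oscillator $j$ and $w=e^{\ii\vartheta_j(s)}$. Then
\[
\int_s^{s+T}\bar h_NZ_N\,dt=\frac1N\sum_j\big[I_j(h_N)+J_j(h_N)\big].
\]
For fixed $h$ the $I_j$ are independent with mean $I(h)$. Given the initial phases and all noise sources except the $W_j$ after time $s$, the $J_j$ are independent, with means bounded by $A_0$. All these variables are bounded by $2MT$, so their empirical averages fluctuate by $O(N^{-1/2})$.

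This law of large numbers is uniform on $\mathcal B$. Indeed $z_we^{-\ii\phi}$ is Lipschitz in time with constant $2M$. By the Arzel\`a-Ascoli theorem and uniqueness for Eq.~(\ref{Eq:Ric}), $\int\bar hz_w\,dt$ is jointly continuous in $h\in\mathcal B$ and $|w|\le1$ for each noise path. Its modulus of continuity tends to zero in expectation by dominated convergence. A finite net in $\mathcal B$ therefore gives
\[
\E\,\Big|\int_s^{s+T}\bar h_NZ_N\,dt-I(h_N)\Big|\le A_0+o(1)\qquad(N\to\infty),
\]
uniformly in $s$ and in the initial condition. Here $I(h_N)$ is the deterministic functional (\ref{Eq:I}) evaluated at the realized field, so Eq.~(\ref{Eq:Main}) applies to it. Thus Eq.~(\ref{Eq:Balance}) holds for $h_N$ in expectation on each window, with $A_0+o(1)$ in place of $A_0$. Averaging over consecutive windows, using the Cauchy-Schwarz inequality, and letting first $N$ and then the window length tend to infinity proves (C).

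\section*{Partially Synchronized States}

Let $K>K_c$. For a constant $h\in(0,K]$ and $\lambda\in\HH$ consider
\beq \label{Eq:Rot}
\dot z=(\ii\eta-\lambda)z+h(1-z^2),\qquad z(0)=0 .
\eeq
For $\lambda=\ii\Omega$ this is Eq.~(\ref{Eq:Ric}) with the field $he^{\ii\Omega t}$, written in the rotating frame. In Eq.~(\ref{Eq:Modes}) it replaces $B$ by $B-\lambda\Lambda$. The Hermitian part of this matrix is nonpositive, so the truncation estimate and the bound on $\cU$ remain valid.

We use the space $\mathcal H$ with $x=y=1$, for which $\delta>0$. Since $(\cE(2c),\cE(\xi))=1$ for all $\xi$, Eq.~(\ref{Eq:Gauss}) gives
\[
G(t):=\E U_{11}(t,0)=\big(e_1\otimes\cE(2c),\;\cU(t,0)\,e_1\otimes\cE(0)\big).
\]
It follows that
\[
|G(t)|\le\|\cE(0)\|e^{-\delta t},\qquad |G(t)-e^{-\lambda t}C(t)|\le\|\cE(0)\|\,h^2t^2e^{-\delta t}.
\]
For the second bound, apply Duhamel's formula around the diagonal generator $\cA-\lambda\Lambda$ at both ends of the time interval, and use $B_{11}=0$ and $\|Be_1\|=\|B^\dagger e_1\|=\sqrt2h$. Both bounds are uniform in $L$, and $\E u_1(t)=h\int_0^tG\,ds$ by stationarity. Hence the limit
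\beq \label{Eq:ChiH}
\chi_h(\lambda)=\lim_{t\to\infty}\E z(t)/h
\eeq
exists uniformly in $h$ and $\lambda$, and it satisfies $|\chi_h-\chi|\le A_1h^2$ with a constant $A_1$. With $\chi_0=\chi$, the function $\chi_h(\lambda)$ is continuous on $[0,K]\times\HH$ and analytic in $\lambda$ for $\re\lambda>0$.

It also vanishes as $\lambda\to\infty$, uniformly in $h$. To see this, apply Gronwall's inequality to Eq.~(\ref{Eq:Rot}), which gives
\[
\frac{|z(t)|}h\le e^{Kt}\sup_{t'\le t}\Big|\int_0^{t'}e^{-\lambda(t'-s)-\ii\phi(s)}ds\Big| .
\]
For fixed $t$ the right side is bounded and tends to zero for each noise path by the Riemann-Lebesgue lemma. The uniformity of the limit (\ref{Eq:ChiH}) gives the claim.

The equation $\chi_h(\lambda)=(2/K)e^{\ii\alpha}$ has one root in the open half plane at $h=0$, and none on its boundary. At $h=K$ it has no root, because $|\chi_h|\le1/h$. By the argument principle it must have an imaginary root $\ii\Omega$ for some $h\in(0,K)$.

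Drive an oscillator by this field $he^{\ii\Omega t}$, starting at time $-n$ from an independent uniform phase. The joint laws of $\vartheta(0)$ and the noise are tight, so a subsequence converges weakly as $n\to\infty$. Independence, and with it admissibility, is preserved in the limit. Since $e^{\ii\vartheta(t)}$ depends continuously on $\vartheta(0)$ and $\phi$, the limiting solution has
\[
Z(t)=h\chi_h(\ii\Omega)e^{\ii\Omega t}=\frac{2h}Ke^{\ii\alpha+\ii\Omega t}.
\]
It therefore solves Eq.~(\ref{Eq:MF}) with $R=2h/K>0$. Finally, $A_1h^2$ is at least the distance from $(2/K)e^{\ii\alpha}$ to the Nyquist curve. By transversality, this distance is at least a positive multiple of $K-K_c$ for $K$ near $K_c$. Together with (B) this proves (D).

\section*{Ornstein-Uhlenbeck Process and Fractional Noise}

Let $D_0=\Delta=0$. For OU forces with variance $\sigma^2$ and relaxation rate $\gamma$, the substitution $u=1-e^{-\gamma t}$ in Eq.~(\ref{Eq:Chi}) gives
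\beq
\chi(\lambda)=\frac1\gamma\int_0^1(1-u)^{\sigma^2/\gamma^2+\lambda/\gamma-1}\,e^{\sigma^2u/\gamma^2}\,du .
\eeq
After an integration by parts, Eq.~(\ref{Eq:Kc}) with $K_c=1$ becomes the hypergeometric critical condition of Ref.~\cite{Toenjes10}, up to the sign convention for $\Omega$. For example, $\alpha=0$ and $\sigma=\gamma$ give $K_c/\sigma=2/(e-1)$, the special value noted there. Statements (A) to (D) hold along this whole critical line.

If $\phi$ is a fractional Brownian motion with Hurst exponent $1/2<H<1$ and variance $2Dt^{2H}$, then $\mu(d\gamma)\propto\gamma^{1-2H}d\gamma$ satisfies Eq.~(\ref{Eq:Cov}). The global threshold is given by Eq.~(\ref{Eq:Kc}) with $C(t)=\exp(-Dt^{2H})$. At $\alpha=0$ it is
\beq
K_c=\frac{2D^{1/(2H)}}{\Gamma\big(1+\frac1{2H}\big)} .
\eeq

\section*{Conclusions}

For Gaussian colored noise with completely monotone covariance, linear stability of the incoherent state implies that it attracts all admissible initial conditions, at every attractive phase lag. No stationary, periodic or chaotic mean field can persist at or below the critical coupling. Above it, the root mean square order parameter of every solution is at most of order $(K-K_c)^{1/2}$, and a uniformly rotating state attains this order. Random telegraph noise has the same covariance as OU noise, so the hysteresis at onset reported for it in Ref.~\cite{Toenjes10} is an effect of its non-Gaussian statistics. We have not addressed the uniqueness or the stability of the rotating state, nor the rate of convergence in $N$.

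\end{document}
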